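\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of the multi-particle Moser--Trudinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fang's theorem that the determinant of the
Laplacian on a line bundle over $\mathbb{CP}^1$ is bounded above as the
metric on the bundle varies. The underlying multi-particle Moser--Trudinger
inequality is derived, with its optimal leading coefficient, from the energy
identity for the heat equation and the Cauchy--Schwarz inequality. The same
argument proves the Gillet--Soul\'e conjecture for line bundles over curves
of any genus.
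\end{abstract}
\maketitle

\section{Introduction}

Let $l$ be a holomorphic line bundle over a compact connected Riemann surface
$C$. Smooth Hermitian metrics $g^C$ on $C$ and $g^l$ on $l$ determine a
Laplacian $\bar\partial^*\bar\partial$ on the sections of $l$. We write
$A(g^C,g^l)$ for the logarithm of its zeta-regularized determinant, the
kernel being omitted.

The following is the case of line bundles over curves of a conjecture made
in \cite{GS92,GS98}.

\begin{conjecture}[Gillet--Soul\'e]\label{conj}
For every metric $g^C$, the function $g^l\mapsto A(g^C,g^l)$ is bounded
above.
\end{conjecture}

The question comes from Arakelov geometry, where it amounts to a lower bound
for certain arithmetic Betti numbers. As in \cite[\S1.2.1]{GS98}, the bound
is allowed to depend on $g^C$. The wording in \cite{Fang} suggests
uniformity in $g^C$ as well, but that metric is fixed in the proof given
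there, and a uniform bound does not exist (see Section~\ref{sec:base}).

Gillet and Soul\'e \cite{GS98} settled two cases: bundles with
$h^0(l)+h^1(l)\le2$, by Fontana's form of the Moser--Trudinger inequality,
and rotationally symmetric metrics over $\mathbb{CP}^1$, by a rearrangement
of the derivative followed by a series of one-dimensional estimates. The main
theorem of Fang \cite{Fang} removes the symmetry assumption.

\begin{theorem}[Fang]\label{main}
Conjecture~\ref{conj} is true when $C=\mathbb{CP}^1$, for every $l$.
\end{theorem}

Fang's approach is to symmetrize and then invoke the estimate of Gillet and
Soul\'e. A second proof is due to Berman \cite{Be10}, who also found the
exact maximum, as conjectured by Fang. It rests on weak geodesics in the
space of K\"ahler metrics, on Berndtsson's positivity theorem for direct
images \cite{Bo}, and on subharmonic envelopes.

The purpose of this paper is to prove Theorem~\ref{main} without any of these
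tools, and without assuming any Moser--Trudinger inequality. The anomaly
formula, which is the starting point of the earlier proofs too, reduces the
problem to an integral over configurations of points on the sphere. We smooth
each point by the heat flow, for a time that depends on the point and on the
metric $g^l$, and apply the Cauchy--Schwarz inequality. The mutual energies
of the smoothed points cancel the Vandermonde factor in the integral. Their
self-energies leave a product of one-variable functions whose integrals are
known exactly.

The symmetry of the sphere serves only to make the constants explicit, and a
few more lines give the following.

\begin{theorem}\label{general}
Conjecture~\ref{conj} is true for every $C$ and every $l$.
\end{theorem}

We have not found Theorem~\ref{general} in the literature. Besides
\cite{GS98}, the closest results in positive genus are those of Berman, on
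bundles of degree one over tori \cite{Be10} and on determinantal
Moser--Trudinger inequalities in large degree \cite{Be11}.

The ingredients have well-known sources. The integral over configurations is
classical, and appears in this context in \cite[\S5.3]{Fang}. Smearing point
charges in order to use the positivity of the energy is an idea of Onsager
\cite{On}; see \cite{Se} for its modern uses. Smearing by the heat kernel
goes back to Elkies \cite[Ch.~VI]{La}, and was applied to Coulomb gases by
Garc\'ia-Zelada \cite{GZ}. Letting the scale depend on the point through an
auxiliary function is Hedberg's device \cite{He}; we use a square function
where he uses the maximal function. Our contribution is to combine them as in
Lemma~\ref{time} and inequality \eqref{pointwise}.

Section~2 fixes notation and recalls the anomaly formula. Section~3 contains
the whole proof of Theorem~\ref{main}. Section~4 extends it to arbitrary
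genus, and Section~5 discusses what can and cannot be improved.

\section{Set-up}

In this section we express $A$ through Gram determinants, and these through
multiple integrals. All functions denoted by $\varphi$ are smooth and real.
The letter $c$ stands for constants that may change from line to line and may
depend on $C$, $l$ and the fixed metrics, but never on $\varphi$ or on points
of $C$. We write
\[
D(\varphi,\psi)=\frac1{4\pi}\int_C\langle\nabla\varphi,\nabla\psi\rangle\,dA,
\qquad D(\varphi)=D(\varphi,\varphi),
\]
for the Dirichlet form, which is conformally invariant.

Fix $g^C$, with area form $\nu$, and a reference metric $g_0^l$. Every metric
on $l$ has the form $e^\varphi g_0^l$, and adding a constant to $\varphi$
does not change the Laplacian. The anomaly formula of
Bismut--Gillet--Soul\'e \cite{BGS} then reads as follows; see
\cite[Proposition~1]{GS98}.

\begin{proposition}[Anomaly formula]\label{anomaly}
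Let $(\alpha_i)$ and $(\beta_i)$ be bases of $H^0(C,l)$ and
$H^0(C,K_C\otimes l^{-1})$, orthonormal for the fixed metrics. Then
\begin{align*}
A(g^C,e^\varphi g_0^l)-A(g^C,g_0^l)={}&-\frac12D(\varphi)-\int_C\varphi\,\theta\\
&+\log\det\Big(\int_C\langle\alpha_i,\alpha_j\rangle e^{\varphi}\nu\Big)
+\log\det\Big(\int_C\langle\beta_i,\beta_j\rangle e^{-\varphi}\nu\Big),
\end{align*}
where $\theta=c_1(l,g_0^l)+\frac12c_1(TC,g^C)$, and an empty determinant
equals $1$.\footnote{The factor $\frac12$ in $\theta$ comes from the Todd
form; it is omitted in the arXiv version of \cite{GS98}. For
Theorems~\ref{main} and~\ref{general} we need only that $\theta$ is smooth
and independent of $\varphi$.}
\end{proposition}

For sections $s_1,\dots,s_N$ of a Hermitian line bundle and a finite measure
$\lambda$ on $C$, we have Andr\'eief's identity
\begin{equation}\label{andreief}
\det\Big(\int_C\langle s_i,s_j\rangle\,\lambda\Big)
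=\frac1{N!}\int_{C^N}\big|\det\big(s_i(x_j)\big)\big|^2\,\lambda^{\otimes N},
\end{equation}
as one sees by expanding the right side and integrating term by term.

Now let $C=\mathbb{CP}^1$ be the unit sphere, with distance $d$,
stereographic coordinate $z$ and normalized area form $\mu=dA/4\pi$. Thus
$D(\varphi)=\int|\nabla\varphi|^2\mu$. For $n\ge0$ put $N=n+1$. With the
standard metric on $\mathcal O(n)$ and the measure $\mu$, the sections
$\alpha_i=\sqrt{N\binom ni}\,z^i$, $0\le i\le n$, form an orthonormal basis
of $H^0(C,\mathcal O(n))$. Following \cite{Fang}, set
\[
B_n(\varphi)=\log\det\Big(\int_C
\frac{\alpha_i\overline{\alpha_j}}{(1+|z|^2)^n}\,e^\varphi\mu\Big)_{0\le i,j\le n}.
\]
In this case the determinant on the right of \eqref{andreief} is a
Vandermonde determinant. Since
\[
\frac{|z(x)-z(y)|^2}{(1+|z(x)|^2)(1+|z(y)|^2)}=\sin^2\frac{d(x,y)}2,
\]
we obtain, with $\kappa_n=\frac1{N!}\prod_{i=0}^nN\binom ni$,
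\begin{equation}\label{gas}
e^{B_n(\varphi)}=\kappa_n\int_{C^N}e^{\varphi(x_1)+\dots+\varphi(x_N)}
\prod_{i<j}\sin^2\frac{d(x_i,x_j)}2\;\mu^{\otimes N}.
\end{equation}

\section{Boundedness of the functional $A$}

Our aim is to bound the integrand of \eqref{gas} pointwise by a product of
functions of one variable.

Let $\Delta\ge0$ be the Laplacian on functions on the unit sphere. Let
$1,e_1,e_2,\dots$ be a real orthonormal eigenbasis of $L^2(\mu)$, with
eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Let $p_t(x,y)\ge0$ be the
kernel of $P_t=e^{-t\Delta}$ with respect to $\mu$. For $t>0$ define the
smooth kernel
\[
G_t(x,y)=\int_t^\infty\big(p_s(x,y)-1\big)\,ds
=\sum_{k\ge1}\frac{e^{-t\lambda_k}}{\lambda_k}\,e_k(x)e_k(y).
\]
For $t=0$ and $x\ne y$ the same integral gives the Green function $G_0$. If
$\int\varphi\,\mu=0$ and $s,t>0$, the series shows that
\begin{equation}\label{pairing}
D\big(\varphi,G_t(x,\cdot)\big)=P_t\varphi(x),\qquad
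D\big(G_s(x,\cdot),G_t(y,\cdot)\big)=G_{s+t}(x,y).
\end{equation}

We begin with two standard estimates.

\begin{lemma}\label{green}
For $0<s,t\le1$ and $x\ne y$,
\[
G_{s+t}(x,y)\le1-\log\sin^2\frac{d(x,y)}2,\qquad
G_{2t}(x,x)\le4+\log\frac1t .
\]
\end{lemma}

\begin{proof}
The Green function of the sphere is $G_0=-1-\log\sin^2(d/2)$: this function
has mean zero and its Laplacian is $\delta_x-1$. Positivity of the heat
kernel gives $G_{s+t}\le G_0+s+t$, which proves the first inequality.

By rotational invariance, $G_{2t}(x,x)$ equals its mean over $x$. The
eigenvalue $m(m+1)$ has multiplicity $2m+1$, so
\[
G_{2t}(x,x)=\sum_{m\ge1}\frac{2m+1}{m(m+1)}\,e^{-2tm(m+1)}
\le\sum_{m\le t^{-1/2}}\frac2m+2\sqrt t\int_0^\infty e^{-2t\xi^2}d\xi
\le2+\log\frac1t+\sqrt{\frac\pi2}.\qedhere
\]
\end{proof}

The next lemma says for how long the heat flow may be run at a given point
before the value of $\varphi$ there is lost.

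\begin{lemma}\label{time}
For every $\varphi$ there is a continuous function $w\ge1$ on $C$ such that
\[
\int_Cw\,\mu=1+\frac12D(\varphi)\qquad\text{and}\qquad
\big|\varphi(x)-(P_{1/w(x)}\varphi)(x)\big|\le1\quad\text{for all }x\in C.
\]
\end{lemma}

\begin{proof}
Take
\[
w(x)=1+\int_0^\infty|\partial_sP_s\varphi(x)|^2\,ds .
\]
This is continuous, because $\partial_sP_s\varphi=-P_s\Delta\varphi$ is
continuous and decays exponentially in $s$, uniformly in $x$. The energy
identity $\frac d{ds}D(P_s\varphi)=-2\int|\partial_sP_s\varphi|^2\mu$ gives
the value of $\int w\,\mu$. By the Cauchy--Schwarz inequality,
\[
|\varphi(x)-P_t\varphi(x)|\le\int_0^t|\partial_sP_s\varphi(x)|\,ds
\le\sqrt{t\,w(x)},
\]
and we take $t=1/w(x)$.
\end{proof}

We can now state the multi-particle Moser--Trudinger inequality.

\begin{theorem}\label{mt}
For every $n\ge0$ there is a constant $c_n$ such that, for all $\varphi$,
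\begin{equation}\label{mteq}
B_n(\varphi)\le\frac{n+1}{2(n+2)}\,D(\varphi)+(n+1)\int_C\varphi\,\mu
+(n+1)\log\Big(1+\frac12D(\varphi)\Big)+c_n .
\end{equation}
Hence, whenever $0<\varepsilon<\frac1{2(n+2)}$, there is a constant
$c_{n,\varepsilon}$ such that
\begin{equation}\label{fangeq}
B_n(\varphi)\le\Big(\frac12-\varepsilon\Big)\int_C|\nabla\varphi|^2\mu
+(n+1)\int_C\varphi\,\mu+c_{n,\varepsilon}.
\end{equation}
\end{theorem}

Inequality \eqref{fangeq} is the one stated in \cite[Theorem~3.2]{Fang},
where $\varepsilon>0$ is not specified.

\begin{proof}
Recall that $N=n+1$. Adding a constant $a$ to $\varphi$ adds $Na$ to both
sides, so we assume $\int\varphi\,\mu=0$. Let $w$ be given by
Lemma~\ref{time}. For distinct points $x_1,\dots,x_N$ put
\[
t_i=1/w(x_i)\in(0,1],\qquad u_i=G_{t_i}(x_i,\cdot),\qquad u=u_1+\dots+u_N .
\]
By Lemma~\ref{time}, \eqref{pairing} and the Cauchy--Schwarz inequality,
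\begin{equation}\label{young}
\sum_i\varphi(x_i)\le N+D(\varphi,u)
\le N+\frac N{2(N+1)}D(\varphi)+\frac{N+1}{2N}D(u).
\end{equation}
Write the last term as $\frac12D(u)+\frac1{2N}D(u)$. Expand the first
summand, and use $D(u)\le N\sum_iD(u_i)$ in the second. This gives
\begin{equation}\label{split}
\frac{N+1}{2N}D(u)\le\sum_iD(u_i)+\sum_{i<j}D(u_i,u_j).
\end{equation}
By \eqref{pairing} and Lemma~\ref{green},
\[
D(u_i)\le4+\log w(x_i),\qquad
D(u_i,u_j)\le1-\log\sin^2\frac{d(x_i,x_j)}2\quad(i<j).
\]
Substituting these bounds and exponentiating, we find
\begin{equation}\label{pointwise}
e^{\varphi(x_1)+\dots+\varphi(x_N)}\prod_{i<j}\sin^2\frac{d(x_i,x_j)}2
\;\le\;\exp\Big(5N+\binom N2+\frac N{2(N+1)}D(\varphi)\Big)\prod_iw(x_i).
\end{equation}
This is trivially true when two of the points coincide. Integrate it over
$C^N$. By \eqref{gas} and $\int w\,\mu=1+\frac12D(\varphi)$, the result is
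\eqref{mteq}, with $c_n=\log\kappa_n+5N+\binom N2$. Finally \eqref{fangeq}
follows, since $\frac{n+1}{2(n+2)}=\frac12-\frac1{2(n+2)}$ and the logarithm
grows sublinearly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $l=\mathcal O(n)$ with $n\in\mathbb Z$, let $g^C$ be any metric, and
normalize $\varphi$ by $\int\varphi\,\mu=0$. In Proposition~\ref{anomaly},
the Poincar\'e inequality gives $|\int\varphi\,\theta|\le c\sqrt{D(\varphi)}$.

If $n=-1$, both determinants are empty. Otherwise exactly one is nonempty:
the first if $n\ge0$, the second if $n\le-2$. It is a Gram determinant for
$\mathcal O(m)$ with $m=|n+1|-1$. Its logarithm is therefore
$B_m(\pm\varphi+\rho)$ plus a constant, where the fixed smooth function
$\rho$ compares the given metrics with the standard ones, and the constant
accounts for the change of basis. As
$D(\pm\varphi+\rho)\le D(\varphi)+c(1+\sqrt{D(\varphi)})$, inequality
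\eqref{fangeq} shows that in every case
\[
A(g^C,e^\varphi g^l_0)\le-\varepsilon D(\varphi)+c\big(1+\sqrt{D(\varphi)}\big)
\]
for some $\varepsilon>0$ independent of $\varphi$. The right side is bounded
above.
\end{proof}

\section{Curves of arbitrary genus}

In this section $C$ is any compact connected Riemann surface. The new feature
is that both determinants in Proposition~\ref{anomaly} may be present. They
correspond to points with charges of opposite signs, and the interaction
between opposite charges has a favorable sign.

Define $d$, $\Delta$ and $\mu=dA/4\pi$ using the constant multiple of $g^C$
that has area $4\pi$, and define $P_t$, $p_t$ and $G_t$ as before. Then
\eqref{pairing} and Lemma~\ref{time} hold with the same proofs. The next two
lemmas replace Lemma~\ref{green} and the Vandermonde formula.

\begin{lemma}\label{green2}
For $0<t\le2$ and all $x,y\in C$,
\[
-c\le G_t(x,y)\le c-\log d(x,y)^2,\qquad G_t(x,x)\le c+\log\frac1t .
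\]
\end{lemma}

\begin{proof}
We use four classical facts about a closed surface (see \cite[Ch.~VI]{Ch} and
\cite[Ch.~II]{La}). In our normalization they say that, uniformly on $C$,
\begin{gather*}
p_s\ge0,\qquad |p_s-1|\le c\,e^{-\lambda_1s}\quad(s\ge2),\\
p_s(x,x)=s^{-1}+O(1)\quad(0<s\le2),\qquad G_0=-\log d^2+O(1).
\end{gather*}
The first two give $G_t\ge-c$. The first and fourth give
$G_t\le G_0+2\le c-\log d^2$. The second and third give the bound on the
diagonal.
\end{proof}

\begin{lemma}\label{slater}
If $s_1,\dots,s_N$ are fixed holomorphic sections of a Hermitian holomorphic
line bundle over $C$, then
$|\det(s_i(x_j))|^2\le c\prod_{i<j}d(x_i,x_j)^2$ on $C^N$.
\end{lemma}

\begin{proof}
By compactness it suffices to work near a point $(a_1,\dots,a_N)$. Choose a
coordinate $z_i$ and a trivialization near each $a_i$, making the same choice
at points that coincide. The determinant is then a holomorphic function,
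which vanishes on $\{z_i=z_j\}$ whenever $i<j$ and $a_i=a_j$. It is thus
divisible by the product of the corresponding linear forms $z_i-z_j$, as
these are pairwise coprime. The remaining distances $d(x_i,x_j)$ are locally
bounded below.
\end{proof}

Theorem~\ref{general} is an immediate consequence of the following estimate.

\begin{theorem}\label{coercive}
Let $N=h^0(l)$, $M=h^1(l)$ and $r=\max(N,M,1)$. Then, for all $\varphi$,
\[
A(g^C,e^\varphi g_0^l)\le-\frac{D(\varphi)}{2(r+1)}
+c\big(1+\sqrt{D(\varphi)}\big).
\]
\end{theorem}

\begin{proof}
Assume $\int\varphi\,\mu=0$ and take $w$ from Lemma~\ref{time}. Given
distinct points $x_1,\dots,x_N$, $y_1,\dots,y_M$, put
\[
u_i=G_{1/w(x_i)}(x_i,\cdot),\quad v_j=G_{1/w(y_j)}(y_j,\cdot),\quad
u=\sum_iu_i,\quad v=\sum_jv_j .
\]
By \eqref{pairing} and the lower bound in Lemma~\ref{green2}, we have
$D(u-v)\le D(u)+D(v)+c$. Hence, as in \eqref{young},
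\[
\sum_i\varphi(x_i)-\sum_j\varphi(y_j)\le N+M+D(\varphi,u-v)
\le c+\frac r{2(r+1)}D(\varphi)+\frac{r+1}{2r}\big(D(u)+D(v)\big).
\]
Since $N\le r$, the argument for \eqref{split} and Lemma~\ref{green2} give
\[
\frac{r+1}{2r}D(u)\le\sum_iD(u_i)+\sum_{i<j}D(u_i,u_j)
\le c+\sum_i\log w(x_i)-\sum_{i<j}\log d(x_i,x_j)^2,
\]
and likewise for $v$. With Lemma~\ref{slater}, this yields
\[
\big|\det(\alpha_i(x_j))\big|^2\,\big|\det(\beta_i(y_j))\big|^2\,
e^{\sum\varphi(x_i)-\sum\varphi(y_j)}
\le c\,e^{\frac r{2(r+1)}D(\varphi)}\prod_iw(x_i)\prod_jw(y_j).
\]
Integrate over $C^{N+M}$ and apply \eqref{andreief}. The product of the two
determinants in Proposition~\ref{anomaly} is then at most
\[
c\,e^{\frac r{2(r+1)}D(\varphi)}\Big(1+\frac12D(\varphi)\Big)^{N+M}.
\]
Both $\log(1+\frac12D(\varphi))$ and $|\int\varphi\,\theta|$ are at most
$c\sqrt{D(\varphi)}$, so the theorem follows from Proposition~\ref{anomaly}.
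\end{proof}

\section{The sharp inequality and the role of the base metric}

\subsection{Comparison with the sharp inequality}
Berman \cite[Corollary~3]{Be10} proved that \eqref{mteq} remains true when
its last two terms are deleted, and that equality then holds along a family
of functions of unbounded energy, obtained from M\"obius transformations.
Therefore the coefficient $\frac{n+1}{2(n+2)}$ in Theorem~\ref{mt} cannot be
lowered. Our argument does not recover this sharper statement, and it does
not identify the maximizing metric.

\subsection{Dependence on the metric of the curve}\label{sec:base}
The bound in Conjecture~\ref{conj} cannot be uniform in $g^C$, even if the
area is prescribed. Take the trivial bundle over the unit sphere $(C,g_0^C)$,
and let $g^C=e^\sigma g_0^C$ with $|\sigma|\le1$ and $\int e^\sigma\mu=1$.
Polyakov's formula \cite{OPS} gives $A(g^C,1)=-\frac1{12}D(\sigma)+O(1)$,
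uniformly in such $\sigma$. Apply Proposition~\ref{anomaly} with
$\varphi=-\sigma/2$. Here $\theta=(1+\frac12\Delta\sigma)\mu$ and the
determinant term is bounded, so
\[
A(g^C,e^{-\sigma/2})=\Big(-\frac1{12}-\frac18+\frac14\Big)D(\sigma)+O(1)
=\frac1{24}D(\sigma)+O(1).
\]
For rapidly oscillating $\sigma$ this is arbitrarily large.

\end{document}
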